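\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\db}{\bar\partial}
\newcommand{\ad}{\mathrm{ad}_\Theta}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cU}{{\cal U}}
\begin{document}

\begin{titlepage}
\vskip 2cm
\begin{center}
{\large\bf Invariant regularisation and the number of\\
Polyakov variables in $W$-gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3cm
\begin{center}{\bf Abstract}\end{center}
\begin{quote}
We construct a regularisation of chiral $W$-gravity that preserves the full
symmetry algebra. It gives the induced action, to all loops and at finite
central charge, as a local functional of generalised Polyakov variables. We
then count how many such variables any local form must contain. For unitary
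matter the number is infinite as soon as a current of spin three or more is
gauged. In $W_3$-gravity, where two variables suffice at $c=\infty$, it is
already infinite for the first correction in $1/c$.
\end{quote}
\end{titlepage}

Integrating out two-dimensional chiral matter leaves a nonlocal action for
the gauge fields. For gravity and for current algebra this action becomes
local in suitable new variables \cite{Pol,PW}. De Jonghe, Siebelink and
Troost \cite{DST} traced this fact to the regularisation. In Polyakov's
variables there is an invariant regulator, and the induced action is the
counterterm that relates it to a local one. They deduced that the
$\epsilon$-anomaly of $W_3$-gravity stops at one loop. They left open whether
the method extends to the higher spin ($\lambda$-) symmetries, as it must if
it is to compute the induced action of $W_N$-gravity.

Local forms of higher spin induced actions are known in two situations. For
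linear algebras such as $W_\infty$ one has the action on a coadjoint orbit
\cite{AS,NP}. For $W_3$, whose induced action has an expansion \cite{SSN}
\begin{equation}
\Gamma=c\,\Gamma^{(0)}+\Gamma^{(1)}+c^{-1}\Gamma^{(2)}+\dots\ ,
\label{expansion}
\end{equation}
the leading term is local in two variables \cite{OSSN}. At finite $c$ the
induced action has been represented as a functional integral, which yields
the {\it effective} action to all orders \cite{dBG,STT}. We know of no result
that decides whether the induced action itself is then local in some set of
Polyakov variables.

In this letter we treat both questions for a general bosonic chiral algebra.
The method of \cite{DST} does extend to all symmetries, if composite currents
receive Polyakov variables of their own. Our main result is that this price
cannot be avoided: the number of variables in {\it any} local form is bounded
below by a rank, and this rank is infinite in unitary $W$-gravity. Two of the
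ingredients are old. Composites were treated as independent generators of the
classical $W_3$ algebra in \cite{IKM}; the possibility is also mentioned, and
set aside as impractical, in \cite{STT}. That contact terms and anomalies of
chiral couplings follow from operator products is known from
\cite{SSN,Hull,Dijk,Li}.

The matter enters only through its vertex operator algebra $V$. We assume
integer spins, finitely many fields of each spin, no field of spin $\le0$
except the identity, and $L_1V_1=0$. Every field is then a unique combination
of the identity and of quasi-primaries of positive spin and their
derivatives. Let $Q$ be the space of these quasi-primaries. We write
\[
u(z)v(z')\sim\sum_{m\ge0}\frac{(u_{(m)}v)(z')}{(z-z')^{m+1}}\ ,\qquad
\langle u(z)v(z')\rangle=\frac{\kappa(u,v)}{(z-z')^{2s}}\ ,
\]
the second formula for $u,v\in Q$ of spin $s$. Different spins are orthogonal
for $\kappa$. For functions $\eta,\zeta$ on the plane put
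\begin{equation}
[\eta u,\zeta v]=\sum_{m\ge0}\frac{\partial^m\eta}{m!}\,\zeta\;u_{(m)}v\ ,
\qquad
\omega(\eta u,\zeta v)=\frac{\kappa(u,v)}{\pi(2s-1)!}
\int d^2x\,(\partial^{2s-1}\eta)\,\zeta\ .
\label{bracket}
\end{equation}
In the bracket one drops the identity and replaces $\eta\,\partial u$ by
$-(\partial\eta)u$. The integral of the dropped term, divided by $\pi$, is
$\omega$. It is standard \cite{Kac} that this makes the $Q$-valued functions
a Lie algebra, and that $\omega$ is antisymmetric and satisfies
\begin{equation}
\omega([X,Y],Z)+\omega(Y,[X,Z])=\omega(X,[Y,Z])\ .
\label{cocycle}
\end{equation}

We gauge finitely many currents $J_i\in Q$, each of definite spin. With
$A=\sum A^iJ_i$, the induced action and the gauge transformations are
\begin{eqnarray}
e^{-\Gamma[A]}&=&\Big\langle\exp-\frac1\pi\int d^2x\,A\Big\rangle\ ,
\label{induced}\\
\delta A&=&\db\epsilon+[A,\epsilon]\ .
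\label{gauge}
\end{eqnarray}
For $W_3$-gravity $A=hT+bW$, and $\epsilon$ comprises both the $\epsilon$-
and the $\lambda$-parameter of \cite{DST}. Both formulas make sense for
arbitrary $Q$-valued $A$ and $\epsilon$. All functionals are formal power
series in the gauge fields, which are Schwartz functions. Gauge parameters
vanish at infinity, and $\db\epsilon$ is a Schwartz function.

Starting from the $J_i$, keep adding derivatives and products $u_{(m)}v$ with
$m\geq0$. The resulting space is stable under $L_1$, because
$[L_1,u_{(m)}]=(L_1u)_{(m)}+(2s-m-2)u_{(m+1)}$. Apart from the identity, it
is therefore spanned by a graded subspace $\cL\subset Q$ and its derivatives.
The number that will matter is
\begin{equation}
r=\mbox{rank of $\kappa$ on $\cL$}\ .
\label{rank}
\end{equation}

By a {\it local series} we mean a formal power series whose homogeneous parts
are polynomials, with constant coefficients, in the fields and their
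$\partial$- and $\db$-derivatives. We call $\Gamma$ {\it local in $\nu$
Polyakov variables} if
\begin{equation}
\Gamma[A]=\int d^2x\,L(f,A)\ ,\qquad \db f^k=P^k(f,A)\ ,\quad k=1,\dots,\nu\ .
\label{local}
\end{equation}
Here $L$ and $P^k$ are local series, $L$ starts at second order, and $P^k$
has no constant term and no term of first order in $f$ alone. The equation
for $f$ is solved by iteration, with $f=0$ at $A=0$. For the lower bounds we
only require \eq{local} for the vertex functions at momenta without vanishing
partial sums, and we assume no relation between $f$ and any symmetry. The
familiar cases are $\db f=h+h\partial f$ for the coordinate $z+f$, and
$\db f=A+Af$ for the group element $1+f$. Our results are as follows.

\begin{itemize}
\item[(i)] {\it There is a regularisation that is invariant under all
transformations (\ref{gauge}) at finite cut-off. It differs from a local one
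by a counterterm that is local in the $\cL$-valued field $\Theta$ defined by
$A=e^{-\Theta}\db e^{\Theta}$. The induced action of the local regularisation
is exactly}
\begin{equation}
\Gamma[A]=\sum_{k\ge0}\frac{(-1)^k}{(k+2)!}\,
\omega\big(\Theta,\ad^k\,\db\Theta\big)\ .
\label{exact}
\end{equation}
\item[(ii)] {\it If $r$ is finite, $\Gamma$ is local in $r$ Polyakov
variables. It is never local in fewer than $r/2$, whatever local counterterms
are added. The least number of variables in which the induced currents
$\delta\Gamma/\delta A^i$ are local series is exactly $r$.}
\item[(iii)] {\it Let $V$ be unitary and the span of the $J_i$ closed under
conjugation. Then $r$ is finite if and only if $\cL$ contains no spin above
two. In particular $r=\infty$ if some $J_i$ has spin three or more. For the
$W_N$ algebra with $N\ge3$, unitary or not, $r=\infty$ for all but at most
countably many $c$.}
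\item[(iv)] {\it In $W_3$-gravity the term $\Gamma^{(1)}$ of \eq{expansion}
is not local in any finite number of Polyakov variables.}
\end{itemize}

The proofs follow in this order. Since arbitrarily many loops occur, we use
point splitting instead of Pauli-Villars fields. Let $\chi$ be smooth, zero
near $0$ and equal to $1$ on $[1,\infty)$. We define $\Gamma_\delta$ by
inserting
\[
K_\delta=\prod_{i<j}\chi(|z_{ij}|/\delta_{ij})\ ,\qquad z_{ij}=z_i-z_j\ ,
\]
with all $\delta_{ij}=\delta$, in the $n$-th order term of \eq{induced}. No
subtractions are needed. Indeed, let $F=\prod z_{ij}^{-m_{ij}}$. We claim
that the $K_\delta F$, for all $\delta_{ij}>0$, form a bounded family of
tempered distributions, which converges when the $\delta_{ij}$ go to zero in
any manner. This covers all correlators, since polynomial factors can be
absorbed in the test function. The limit is a principal value of a known type
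\cite{HL,LZ}. We include a proof, by the usual induction on the number of
points \cite{EG}.

For one point there is nothing to show. For $n$ points, integrate first over
overall translations, which leaves a test function $\phi$ of the relative
coordinates $z\in{\mathbb C}^{n-1}$. Near any $z\neq0$ the points split into
at least two separated clusters. The factors that link different clusters are
smooth, have derivatives bounded uniformly in the $\delta_{ij}$, and do not
depend on the $\delta_{ij}$ once these are small. The other factors form a
tensor product of families with fewer points. So the claim holds on the shell
$\frac12\le|z|\le2$.

Now let $d=\sum m_{ij}$. By rotational symmetry only the component $\phi_d$
with $\phi_d(e^{i\theta}z)=e^{id\theta}\phi_d(z)$ contributes, and its Taylor
series starts at order $d$ or higher. Insert
$1=\sum_{j\in{\mathbb Z}}\psi(2^jz)$, with $\psi$ supported in the shell. The
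$j$-th term is
\[
2^{-2(n-1)j}\int K_{2^j\delta}(y)F(y)\;2^{jd}\phi_d(2^{-j}y)\,\psi(y)\ .
\]
The test functions $2^{jd}\phi_d(2^{-j}y)\psi(y)$ and all their derivatives
stay bounded as $j\to+\infty$, and decrease faster than any power of $2^{j}$
as $j\to-\infty$. The sum thus converges uniformly in the $\delta_{ij}$, and
each term has a limit. This proves the claim, and we set
$\Gamma=\lim\Gamma_\delta$.

Next we need the Ward identity of this scheme. For $u$ of positive spin a
correlator vanishes as $z_0\to\infty$, so it is the sum of its pole parts:
\begin{equation}
\langle u(z_0)v_1(z_1)\cdots v_n(z_n)\rangle=\sum_{j,m}z_{0j}^{-m-1}
\langle v_1(z_1)\cdots(u_{(m)}v_j)(z_j)\cdots v_n(z_n)\rangle\ .
\label{poles}
\end{equation}
In the term $(j,m)$ we may first remove the cut-offs $\delta_{0i}$ with
$i\neq j$, as there is no pole in $z_{0i}$. The limit is then the tensor
product of the renormalised $n$-point function with the ordinary principal
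value $z_{0j}^{-m-1}=(-\partial_0)^m z_{0j}^{-1}/m!$. It follows that
replacing $u$ by $\partial u$ differentiates the distribution, so that the
partial integration rule in \eq{bracket} is valid. Moreover
\[
\frac1\pi\int d^2x_0\;\db\eta(x_0)\,z_{0j}^{-m-1}
=-\frac{1}{m!}\,\partial^m\eta(x_j)\ .
\]
Writing $X$ for $\frac1\pi\int d^2x\,X$ inside correlators, we get
$\langle\db\epsilon\;e^{-A}\rangle=
\langle([\epsilon,A]+\omega(\epsilon,A))\,e^{-A}\rangle$. Hence under
\eq{gauge}
\begin{equation}
\delta\Gamma=\omega(\epsilon,A)\ .
\label{ward}
\end{equation}

Let $\Theta$ be any gauge parameter that is at least of first order in the
gauge fields, and put
\begin{equation}
A_\alpha=e^{\alpha\,\ad}A-\frac{e^{\alpha\,\ad}-1}{\ad}\,\db\Theta\ ,
\qquad 0\le\alpha\le1\ .
\label{flow}
\end{equation}
Then $\partial_\alpha A_\alpha=-\db\Theta-[A_\alpha,\Theta]$, and \eq{ward}
integrates to
\begin{equation}
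\Gamma[A]=\Gamma[A_1]+\int_0^1d\alpha\;\omega(\Theta,A_\alpha)\ .
\label{master}
\end{equation}
We now fix $\Theta$ by the condition $A_1=0$. This says $A=g^{-1}\db g$ with
$g=e^\Theta$, or
\begin{equation}
\db\Theta=\frac{\ad}{1-e^{-\ad}}\,A
=A+\frac12[\Theta,A]+\frac1{12}[\Theta,[\Theta,A]]+\dots\ .
\label{theta}
\end{equation}
At each order the right hand side is a known Schwartz function with finitely
many components. So there is a unique solution that vanishes at infinity, and
it is $\cL$-valued if $A$ is.

To describe a regularisation of all Green functions, add a $Q$-valued source
$B$ with $\delta B=[B,\epsilon]$, and consider the schemes
\begin{equation}
\Gamma_\delta\big[A_\alpha+e^{\alpha\,\ad}B\big]\ .
\label{schemes}
\end{equation}
At $\alpha=0$ this is the local scheme $\Gamma_\delta[A+B]$. At $\alpha=1$ it
is $\Gamma_\delta[gBg^{-1}]$: the points are split in the frame where the
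gauge field vanishes. This plays the role of the mass terms of \cite{DST}.
The variation $\delta g=g\epsilon$ induces \eq{gauge} and respects the
boundary condition, so by uniqueness it is the variation of the solution of
\eq{theta}. It leaves $gBg^{-1}$ fixed. The scheme $\alpha=1$ is therefore
invariant for every value of the cut-off, and its induced action (at $B=0$)
is zero. By \eq{master}, applied to $A+B$ with the same $\Theta$, the limits
of the two schemes differ by
$\int_0^1d\alpha\,\omega(\Theta,A_\alpha+e^{\alpha\,\ad}B)$. Finally,
\[
A_\alpha=\frac{1-e^{-(1-\alpha)\ad}}{\ad}\,\db\Theta\ ,
\]
and the $\alpha$-integral at $B=0$ is \eq{exact}. This proves (i).

As an example take $W_3$ \cite{Zam}, with $\beta=16/(22+5c)$ and
$\Lambda=(TT)-\frac3{10}\partial^2T$. With primes for $\partial$,
\eq{bracket} gives
\[
[\eta W,\zeta W]=\frac1{30}
(2\eta'''\zeta-3\eta''\zeta'+3\eta'\zeta''-2\eta\zeta''')\,T
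+\beta(\eta'\zeta-\eta\zeta')\,\Lambda\ .
\]
At first order $\db\Theta^T=h$ and $\db\Theta^W=b$. At second order a third
variable appears, with
$\db\Theta^\Lambda=\frac\beta2(b\,\partial\Theta^W-\Theta^W\partial b)$.
Parameters along $T$ transform $h$ and $b$ among themselves, and \eq{ward}
becomes $\delta\Gamma=\frac c{12\pi}\int h\,\partial^3\epsilon^T$. This is the
one-loop exactness found in \cite{DST}. Parameters along $W$ also generate a
source for $\Lambda$, which accounts for the nonlocal part of the
$\lambda$-anomaly in \cite{SSN}.

We turn to (ii), and first remove superfluous variables. Let $\cN$ be the
kernel of $\kappa$ on $\cL$, let $\cM$ be a graded complement, of dimension
$r$, and let $\Pi$ project on $\cM$ along $\cN$. Suppose that $C$ is an
$\cN$-valued gauge field. By iteration, every $\cL$-valued variation of $C$
can be written as $\db\epsilon+[C,\epsilon]$ with $\cL$-valued $\epsilon$.
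Then $\delta\Gamma=\omega(\epsilon,C)=0$. Applied along the ray from $0$ to
$C$, this also gives $\Gamma[C]=0$. Now take $\Theta$ to be $\cM$-valued, and
impose only $\Pi A_1=0$:
\[
\db\Theta=\Pi\Big(e^{\ad}A-\sum_{k\ge1}\frac{\ad^k}{(k+1)!}\,\db\Theta\Big)\ .
\]
Substituting this equation into itself gives $\db\Theta=P(\Theta,A)$, with
$P$ a local series that is linear in $A$. Since $A_1$ is $\cN$-valued,
\eq{master} for $A$ and for $A+\delta A$ (at fixed $\Theta$) reduces to
\[
\Gamma[A]=\int_0^1d\alpha\;\omega(\Theta,A_\alpha)\ ,\qquad
\delta\Gamma=\int_0^1d\alpha\;\omega\big(\Theta,e^{\alpha\,\ad}\delta A\big)\ .
\]
Both the action and the currents are thus local in the $r$ components of
$\Theta$.

For the lower bounds we compare residues of vertex functions. The outcome is
analogous to Fliess' theorem in control theory, which identifies the minimal
state dimension of a nonlinear system with a Lie rank \cite{Fliess}.

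Write $\Gamma=\sum\Gamma_n(A,\dots,A)/n!$, and evaluate the symmetric forms
$\Gamma_n$ on plane waves $X_i=e^{p_iz+q_i\bar z}u_i$, $u_i\in Q$, of total
momentum zero. We omit the overall factor $\frac1\pi\int d^2x$, also in
$\omega$. For a set $I$ of legs let $p_I=\sum_{i\in I}p_i$ and
$q_I=\sum_{i\in I}q_i$. Away from vanishing partial sums, \eq{ward} says that
$q_1\Gamma_2(X_1,X_2)=\omega(X_1,X_2)$ and, for $n\ge3$,
\[
q_1\,\Gamma_n(X_1,\dots,X_n)=\sum_{j\ge2}
\Gamma_{n-1}([X_1,X_j],X_2,\dots,\widehat{X_j},\dots,X_n)\ ,
\]
where the hat marks an omission. Iterating on the first leg we obtain
\begin{equation}
\Gamma_n=\sum_{(j_2\dots j_n)}
\frac{\omega\big([\dots[[X_1,X_{j_2}],X_{j_3}],\dots,X_{j_{n-1}}],X_{j_n}\big)}
{q_1\,q_{1j_2}\cdots q_{1j_2\dots j_{n-1}}}\ ,
\label{comb}
\end{equation}
summed over all orderings of $2,\dots,n$. This is a rational function, as are
the vertex functions of \eq{local}. We may therefore treat the $p_i$ and
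$q_i$ as independent complex variables.

Take $I=\{1,\dots,m\}$ with $m<n$, and let $I'$ be its complement. The terms
of \eq{comb} that are singular at a generic point of $q_I=0$ are those in
which $I$ comes first. They add up to
$\Gamma_{n-m+1}(Y_I,X_{m+1},\dots,X_n)$, where
\begin{equation}
Y_I=\sum_{(j_2\dots j_m)}
\frac{[\dots[X_1,X_{j_2}],\dots,X_{j_m}]}
{q_1\,q_{1j_2}\cdots q_{1j_2\dots j_{m-1}}}
\label{current}
\end{equation}
is an off-shell current of the kind introduced in \cite{BG} (for $m=1$ it is
$X_1$). By symmetry we can repeat this step starting from a leg in $I'$. Only
$\Gamma_2(Y_I,Y_{I'})$ remains, so that
\begin{equation}
\Gamma_n=\frac{\omega(Y_I,Y_{I'})}{q_I}+\mbox{terms regular at $q_I=0$}\ .
\label{factor}
\end{equation}
Fix $p_I=1$. Let $\xi$ stand for all the data of the legs in $I$ at $q_I=0$:
their number, their currents, chosen among the $J_i$, and their momenta. Let
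$\xi'$ stand for the data of $I'$. The residues in \eq{factor}, for all $n$
together, form one infinite matrix $\cR(\xi,\xi')$.

The rank of $\cR$ is $r$. To see this, note first that the reciprocals of the
$(m-1)!$ denominators in \eq{current} are linearly independent functions on
$q_I=0$. Indeed, for $j\ne1$ a pole at $q_j=0$ occurs only if $j_m=j$, and
its residues are, up to sign, the same functions with leg $j$ removed, so
induction applies. The numerators do not depend on the $q_i$. By varying the
$q_i$ we therefore obtain each nested bracket separately in the span of the
$Y_I$. By \eq{bracket}, a nested bracket is the generating polynomial, in the
independent variables $p_1,p_{12},\dots,p_{1\dots m-1}$, of the fields
\[
(\dots((u_1)_{(k_1)}u_2)_{(k_2)}\dots)_{(k_{m-1})}u_m\ ,
\]
with $\partial$ replaced by $-p_I$. By the Jacobi identity these fields and
their derivatives span everything that the $J_i$ generate. Hence the $Y_I$
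span $\cL$, and so do the $Y_{I'}$. At $p_I=1$ the form $\omega$ equals
$\kappa/(2s-1)!$ on spin $s$, so its rank on $\cL$ is $r$.

Now suppose that \eq{local} holds. Then $\Gamma_n$ is a sum of trees, with
one vertex from $L$ and all others from $P$. The vertices are polynomials in
the momenta. An $f$-line contributes $1/q_K$, where $K$ is the set of legs
that it separates from the $L$-vertex. By our conditions on $L$ and $P$, the
sets $K$ of one tree are distinct, nonempty and proper. A pole at $q_I=0$
thus requires a line with $K=I$ or $K=I'$. If both are present, they meet in
a bilinear $L$-vertex.

Move off the pole by adding $q$ to one $q_i$ in $I$ and subtracting it from
one in $I'$. Let $F^k(\xi,q)$ be the part of $P^k$ that is multilinear in the
legs of $I$, and define $F^k(\xi',q)$ likewise. The singular terms of
$\Gamma_n$ have the form
\begin{eqnarray*}
&&\frac1q\sum_k\Big(F^k(\xi,q)\,G_k(\xi',q)+G'_k(\xi,q)\,F^k(\xi',q)\Big)\\
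&&\qquad+\frac1{q^2}\sum_{k,l}F^k(\xi,q)\,G_{kl}(q)\,F^l(\xi',q)\ ,
\end{eqnarray*}
where the $G$'s are the remaining parts of the trees, and all factors are
regular at $q=0$. Each term in the coefficient of $1/q$ is either
$F^k(\xi,0)$ times a function of $\xi'$, or $F^k(\xi',0)$ times a function of
$\xi$. So this matrix has rank at most $2\nu$, and
\begin{equation}
r\le2\nu\ .
\label{bound}
\end{equation}
If instead the currents are local series in $f$ and $A$, we can root all
trees at a leg of $I'$. Then only $K=I$ occurs, and $r\le\nu$.

It remains to allow for counterterms. These replace $A$ in \eq{induced} by
$A+R(A)$, where $R$ is a $V$-valued local series starting at second order.
They may thus depend on the chiral matter fields. The component of $R$ along
the identity adds polynomials to $\Gamma_n$. The other components add vertex
functions with fewer legs, multiplied by polynomials. By \eq{factor}, their
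residues have fewer than $n-2$ denominators. Now scale all $q_i$ by $\rho$
and multiply the new residue by $\rho^{|I|-1}\rho^{|I'|-1}$. As $\rho\to0$ we
recover $\cR$. This multiplication only rescales rows and columns, so a
nonzero minor of $\cR$ gives a nonzero minor of the new matrix at small
$\rho$. The rank cannot decrease, and (ii) is proved.

The factor 2 in \eq{bound} cannot be removed. For two abelian spin one
currents with off-diagonal $\kappa$ one has $r=2$, while
$\Gamma\propto\int A^1\partial f$ with $\db f=A^2$ needs one variable only.

We come to (iii). In a unitary theory, $V$ has a real form that contains $T$,
is closed under operator products, and has $(-1)^s\kappa$ positive definite on
its quasi-primaries of spin $s$ \cite{DL}. Under our hypothesis $\cL$ is
closed under conjugation, so $r=\dim\cL$. This is finite if all spins in
$\cL$ are at most two. Conversely, suppose that $\cL$ is finite dimensional
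with highest spin $s\ge3$, and let $a\in\cL$ be real, nonzero and of spin
$s$. We shall show that the charge of $a$ commutes with $\cL$, and then that
this is impossible. Related results are the classification of finite simple
conformal algebras \cite{DK} and, in three dimensions, the use of higher spin
charges in \cite{MZ}. We need neither.

Write $e_p=e^{pz}$. For $u\in\cL$ define matrices on $\cL$ by
\[
[e_\lambda u,e_pv]=e_{\lambda+p}\,M_u(\lambda,p)\,v\ ,\qquad
D_u(\lambda,p)=(\lambda+p)^{L_0}\,M_u(\lambda,p)\,p^{-L_0}\ .
\]
If $u$ has spin $s_u$, the block of $M_u$ from spin $s'$ to spin $s''$ is a
homogeneous polynomial of degree $s_u+s'-s''-1$. So $D_u$ is homogeneous of
degree $s_u-1$ and polynomial in $\lambda$. For large $p$ it follows that
$D_u=O(p^{s-1})$ for all $u\in\cL$, and that
\[
D_a(\lambda,p)=\sigma\,p^{s-1}+\lambda\,\tau\,p^{s-2}+O(p^{s-3})
\]
with constant matrices $\sigma$ and $\tau$. The Jacobi identity reads
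\[
D_a(\lambda,p+\mu)D_a(\mu,p)-D_a(\mu,p+\lambda)D_a(\lambda,p)
=D_u(\lambda+\mu,p)\ ,
\]
where $u=M_a(\lambda,\mu)a$ lies in $\cL$. On the left, the coefficient of
$p^{2s-3}$ is $(\mu-\lambda)\big((s-1)\sigma^2+[\sigma,\tau]\big)$. For
$s\geq3$ we have $2s-3>s-1$, so this coefficient vanishes. Taking the trace,
\begin{equation}
\mbox{tr}\,\sigma^2=0\ .
\label{trace}
\end{equation}
Since $\omega$ vanishes at zero momentum, \eq{cocycle} with $X=e_0a$ gives
\begin{equation}
\omega([e_0a,Y],Z)=-\omega(Y,[e_0a,Z])\ .
\label{skew}
\end{equation}
The form $i\omega(e_iu,e_{-i}\bar v)$ equals
$(-1)^{s'}\kappa(u,\bar v)/(2s'-1)!$ on spin $s'$, so it is a positive
definite hermitian form on $\cL$. By \eq{skew}, $M_a(0,i)$ is antihermitian
for this form. It is also similar to $i^{s-1}\sigma$, so its square is
traceless by \eq{trace}. Hence it vanishes. Then $\sigma=0$, and
$M_a(0,p)=0$ for all $p$.

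In particular $[e_0a,e_1a]=0$. On the other hand, the operator product with
$T$, which need not belong to $\cL$, gives
\[
[e_\lambda T,e_\mu a]=e_{\lambda+\mu}\Big(\big((s-1)\lambda-\mu\big)\,a
+\mbox{lower spins}\Big)\ .
\]
With $Y=e_1a$ and $Z=e_{-1}T$, \eq{skew} becomes
$0=-(s-1)\kappa(a,a)/(2s-1)!$. This contradicts positivity.

The result applies, for instance, to the scalar model of \cite{DST} with any
real nonzero $d^{ijk}$. It also applies to the Miura realisation of $W_N$
\cite{FL} at zero background charge, where the matter consists of $N-1$ free
scalars. In that realisation the entries of $\cR$ are polynomials in the
background charge. For each size there is a minor that is nonzero at zero
background charge, and it has only finitely many zeros. The union of these
sets of zeros is countable, which completes the proof of (iii).

As a second application of \eq{factor} we prove (iv). Put $\hbar=1/c$,
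$t=\hbar T$ and $w=\hbar W$. Let $\cU$ be the span, over power series in
$\hbar$, of the normal ordered monomials in $t$, $w$ and their derivatives.
The singular products of $t$ and $w$ lie in $\hbar\,\cU$, and by the Wick
rules so do those of any two elements of $\cU$. Dividing by $\hbar$ and then
setting $\hbar=0$ gives the Poisson brackets of the classical $W_3$ algebra.
Thus $Y_I=y/\hbar$ with $y\in\cU$, and at $\hbar=0$ the field $y$ is
\eq{current} computed with Poisson brackets. Likewise $Y_{I'}=y'/\hbar$. The
residue matrix $\cR^{(1)}$ of $\Gamma^{(1)}$ is the coefficient of $\hbar^2$
in $\omega(y,y')$.

Consider the two-point function of two monomials with $l$ and $l'$ factors.
Each factor of the first acts on the second through a singular product, since
its other modes annihilate the left vacuum. The result is therefore
$O(\hbar^l)$, and by symmetry $O(\hbar^{\max(l,l')})$. For $l=l'=2$ the
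leading term is the sum of the two Wick contractions. At order $\hbar$ only
$t$ and $w$ are exchanged, so that $\Gamma^{(0)}$ has rank two, in agreement
with \cite{OSSN}. At order $\hbar^2$ there are two kinds of terms. Those with
$l=1$ depend on $\xi$ only through the coefficients of $t$ and $w$ in $y$, at
orders $\hbar^0$ and $\hbar^1$, and similarly for $l'=1$. They form a matrix
of finite rank. What remains is the Wick pairing of the quadratic parts of
the classical $y$ and $y'$, and we must show that its rank is infinite.

As before, the classical $y$ span, modulo partial integration, everything
that $t$ and $w$ generate under Poisson brackets. This includes $t^2$,
because classically $w_{(1)}w=\frac{32}5t^2+\frac3{10}\partial^2t$. It then
includes $y_k=((t^2)_{(0)})^k\,t^2$ for all $k\ge0$. The operator
$(t^2)_{(0)}$ is the derivation
$t\mapsto\frac16\partial^3t+6t\partial t$, which is the KdV flow. So the
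quadratic part of $y_k$ is $6^{-k}(\partial_1^3+\partial_2^3)^k\,t\,t$, with
$\partial_1$ and $\partial_2$ acting on the two factors. In $\omega$, a term
$z^{-m-1}$ of the two-point function is replaced by $p^m/m!$, and this turns
products into convolutions. The propagator $\frac12z^{-4}$ becomes $p^3/12$.
At $p=1$ the Wick pairing of $y_k$ and $y_{k'}$ is therefore
\[
\frac{(-1)^k}{72\cdot6^{k+k'}}\int_0^1d\mu\;\mu^3(1-\mu)^3\,
\big(\mu^3+(1-\mu)^3\big)^{k+k'}\ .
\]
Up to factors for the rows and columns, this is the Gram matrix of infinitely
many linearly independent polynomials for a positive weight. Hence
$\cR^{(1)}$ has infinite rank. The argument that led to \eq{bound} bounds the
rank of the residue matrix of any functional of the form (\ref{local}) by
$2\nu$, and (iv) follows.

The question raised in \cite{DST} thus has a two-sided answer. An invariant
regularisation exists for the whole symmetry algebra, and it yields the
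all-loop induced action in the local form (\ref{exact}). But for unitary
matter, finitely many variables suffice only when the currents close linearly
on spins one and two, as in the two examples computed there. The two-variable
form of $W_3$-gravity holds at $c=\infty$ and fails at the next order. This
does not conflict with the simple effective action of \cite{dBG,STT}, where
$\Gamma^{(1)}$ cancels against loops of the gauge fields. Our statements
concern formal power series on the plane, and we have not determined at which
non-unitary values of $c$ the rank is finite. For $W_3$ it remains open
whether this happens anywhere apart from the degenerate points $c=0$ and
$c=-22/5$.

\begin{thebibliography}{99}
\bibitem{Pol} A.M.~Polyakov, Mod. Phys. Lett. A2 (1987) 893.
\bibitem{PW} A.M.~Polyakov and P.B.~Wiegmann, Phys. Lett. B131 (1983) 121.
\bibitem{DST} F.~De Jonghe, R.~Siebelink and W.~Troost, {\it Nonlocal
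regularisation and two-dimensional induced actions}, hep-th/9203038.
\bibitem{AS} A.~Alekseev and S.~Shatashvili, Nucl. Phys. B323 (1989) 719.
\bibitem{NP} E.~Nissimov and S.~Pacheva, {\it Induced $W_\infty$ gravity as a
WZNW model}, hep-th/9201070.
\bibitem{SSN} K.~Schoutens, A.~Sevrin and P.~van Nieuwenhuizen, Nucl. Phys.
B364 (1991) 584.
\bibitem{OSSN} H.~Ooguri, K.~Schoutens, A.~Sevrin and P.~van Nieuwenhuizen,
Commun. Math. Phys. 145 (1992) 515.
\bibitem{dBG} J.~de Boer and J.~Goeree, {\it The effective action of $W_3$
gravity to all orders}, hep-th/9211107.
\bibitem{STT} A.~Sevrin, K.~Thielemans and W.~Troost, {\it Induced and
effective gravity theories in $D=2$}, hep-th/9303133.
\bibitem{IKM} E.~Ivanov, S.~Krivonos and R.P.~Malik, {\it Boussinesq-type
equations from nonlinear realizations of $W_3$}, hep-th/9210058, and
references therein.
\bibitem{Hull} C.M.~Hull, {\it Lectures on W-gravity, W-geometry and
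W-strings}, hep-th/9302110.
\bibitem{Dijk} R.~Dijkgraaf, {\it Chiral deformations of conformal field
theories}, hep-th/9609022.
\bibitem{Li} S.~Li, {\it Vertex algebras and quantum master equation},
arXiv:1612.01292.
\bibitem{Kac} V.G.~Kac, {\it Vertex algebras for beginners}, 2nd ed. (AMS,
1998).
\bibitem{HL} M.~Herrera and D.~Lieberman, Math. Ann. 194 (1971) 259.
\bibitem{LZ} S.~Li and J.~Zhou, Commun. Math. Phys. 388 (2021) 1403.
\bibitem{EG} H.~Epstein and V.~Glaser, Ann. Inst. H. Poincar\'e A19 (1973)
211.
\bibitem{Zam} A.B.~Zamolodchikov, Theor. Math. Phys. 65 (1985) 1205.
\bibitem{Fliess} M.~Fliess, Invent. Math. 71 (1983) 521.
\bibitem{BG} F.A.~Berends and W.T.~Giele, Nucl. Phys. B306 (1988) 759.
\bibitem{DL} C.~Dong and X.~Lin, J. Algebra 397 (2014) 252.
\bibitem{DK} A.~D'Andrea and V.G.~Kac, Selecta Math. 4 (1998) 377.
\bibitem{MZ} J.~Maldacena and A.~Zhiboedov, {\it Constraining conformal field
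theories with a higher spin symmetry}, arXiv:1112.1016.
\bibitem{FL} V.A.~Fateev and S.L.~Lukyanov, Int. J. Mod. Phys. A3 (1988) 507.
\end{thebibliography}
\end{document}
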